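\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{algorithm*}{Algorithm}

\newcommand{\OO}{\mathrm{O}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\din}{\mathrm{in}}
\newcommand{\dout}{\mathrm{out}}

\title{Finding a Shortest Non-zero Path without Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shortest non-zero path problem asks for a shortest $s$--$t$ path in a group-labeled graph whose label is not the identity. It contains the shortest odd and even path problems in undirected graphs. Iwata and Yamaguchi solved it in $\OO(m\log n)$ time for every group and nonnegative lengths.

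We give a deterministic algorithm that runs in optimal $\OO(m)$ time for integer lengths on the word RAM, and in $\OO(m+n\log\log n)$ time for arbitrary real lengths. It works for every group, and both bounds appear to be new even for odd paths. The starting point is that the problem is an unconstrained shortest path problem in an undirected graph, namely the incidence graph between the edges of a shortest-path tree and its fundamental cycles. This graph can be very large. We replace it by a digraph of linear size that is still symmetric enough for a component hierarchy.
\end{abstract}

\section{Introduction}
In a graph whose edges are labeled by elements of a group $\Gamma$, a path is \emph{non-zero} if the product of its labels is not the identity. With $\Gamma=\mathbb{Z}_2$ this expresses a parity constraint, and with the fundamental group of a surface it expresses a homotopy constraint. We study how fast a shortest non-zero path can be found when lengths are nonnegative. Throughout, the input is connected and has $n$ vertices and $m$ edges.

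For parity constraints, Derigs~\cite{Derigs} gave an $\OO(m\log n)$-time algorithm. This case amounts to one search of Edmonds' weighted matching algorithm. Such a search takes $\OO(m+n\log n)$ time~\cite{Gabow18}, or $\OO(m)$ priority queue operations for integer lengths~\cite{DPS}. Kobayashi and Toyooka~\cite{KT} treated finite abelian groups in randomized pseudopolynomial time. Iwata and Yamaguchi~\cite{IY} then obtained a deterministic $\OO(m\log n)$ bound for all groups. We know of no later improvement. The near-linear algorithms above all process their events in sorted order.

For unconstrained paths in undirected graphs, sorting can be avoided. Thorup~\cite{Thorup} achieved linear time for integer lengths. For real lengths, after the work of Pettie and Ramachandran~\cite{PR} and of Duan, Mao, Shu, and Yin~\cite{DMSY}, a recent preprint of Gholami, Hajiaghayi, and Mittal~\cite{GHM} gives $\OO(m(\log^*n)^2)$ time, and $\OO(m+n\log^{(k)}n)$ time for every fixed $k$. We show that sorting can also be avoided under the non-zero constraint.

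\begin{theorem}\label{thm:main}
For every group, a shortest non-zero $s$--$t$ path can be found deterministically
\begin{itemize}
\item[$(1)$] in $\OO(m)$ time on the word RAM, if each length is a nonnegative integer that fits in a word;
\item[$(2)$] in $\OO(m+n\log\log n)$ time for nonnegative real lengths, which are only added and compared.
\end{itemize}
Group operations count as constant time. The optimal lengths for all targets $t$ are obtained within the same bounds.
\end{theorem}

Bound (1) is optimal. Bound (2) holds in the model of \cite{IY} and is optimal when $m=\Omega(n\log\log n)$. For sparser graphs with real lengths, we reach neither linear time nor the unconstrained bound of \cite{GHM}. Linear time there would also solve the unconstrained $s$--$t$ problem in linear time, which to our knowledge is open.

We start from the linear program of \cite{IY}, which describes shortest paths in a digraph with $\OO(nm)$ arcs. We observe that, apart from one final pass down a tree, it is equivalent to a shortest path problem in an \emph{undirected} graph. Our main construction represents this graph by a digraph of linear size. Directions are thereby reintroduced, but a suitable potential makes the instance \emph{smooth}: outside very small components, the ends of a short arc have nearly equal distances.

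We solve smooth instances by adapting known methods. The component hierarchy is due to Thorup~\cite{Thorup}, and was carried over to real lengths in \cite{PR}. Orlin and V\'egh~\cite{OV} used potentials to make it applicable to digraphs. For real lengths of widely different magnitudes, we follow Gholami and Hajiaghayi~\cite{GH} in using regions of a minimum spanning tree, macro and radial arcs, and descending and ascending copies of vertices. The theorems in these papers do not give our bounds for our instances, so we prove what we need.

Section~\ref{sec:pre} recalls the formulation of \cite{IY} and the tools that we use. Section~\ref{sec:inc} introduces the undirected graph and its sparse representation. Section~\ref{sec:main} presents the main algorithm. Section~\ref{sec:smooth} solves smooth instances, which completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}
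Let $G=(V,E)$ be a connected loopless graph with lengths $\ell\ge0$. Each edge $e=\{u,v\}$ has labels $\psi(e,uv)=\psi(e,vu)^{-1}\in\Gamma$. The label $\psi(P)$ of a path $P$ is the ordered product of the labels along it. Paths do not repeat vertices.

Fix a shortest-path tree $T$ rooted at $s$. Let $P_v$ be its $s$--$v$ path and let $d(v)=\ell(P_v)$. Every vertex counts as its own ancestor and descendant. As in \cite{IY}, an edge $e=\{u,v\}$ is \emph{consistent} if $\psi(P_u)\psi(e,uv)=\psi(P_v)$, and an $s$--$t$ path is \emph{unorthodox} if its label differs from $\psi(P_t)$. An $s$--$t$ path with exactly one inconsistent edge is unorthodox. Either $P_t$ is non-zero and hence optimal, or the non-zero $s$--$t$ paths are exactly the unorthodox ones.

We identify each vertex $w\ne s$ with the tree edge joining it to its parent. For $e=\{u,v\}\in E$, put
\[
Z(e)\coloneqq V(P_u)\mathbin{\triangle}V(P_v),\qquad a(e)\coloneqq\tfrac12\bigl(d(u)+d(v)+\ell(e)\bigr).
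\]
Thus $Z(e)$ is the edge set of the $u$--$v$ path in $T$. We have $a(e)\ge d(w)$ for every $w$ on $P_u$ or $P_v$, with equality if $e$ is the tree edge $w$.

\begin{problem}[Closure]
\begin{description}
\item[]
\item[Input:] $G$, $\ell$, $T$, and $h_0\colon V\setminus\{s\}\to\RR\cup\{\infty\}$.
\item[Goal:] Find the \emph{closure} of $h_0$, that is, the pointwise largest $h\le h_0$ satisfying
\begin{equation}\label{eq:dir}
h(w)\le h(u)+2a(e)-2d(u)\qquad(e\in E,\ u\in e\setminus\{s\},\ w\in Z(e)).
\end{equation}
\end{description}
\end{problem}

The closure exists, since \eqref{eq:dir} is a system of shortest path inequalities with nonnegative costs.

\begin{theorem}[{\cite[Lemmas 5.2 and 5.3]{IY}}]\label{thm:IY}
Let $h$ be the closure of
\[
h_0(w)=\min\{\,2a(e)\mid e\text{ is inconsistent},\ w\in Z(e)\,\}.
\]
For each $t\ne s$, the least length of an unorthodox $s$--$t$ path is $h(t)-d(t)$, which is $\infty$ if there is no such path.
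\end{theorem}

In \cite{IY} the variable is $h-d$, and \eqref{eq:dir} is imposed only for consistent edges. Their solution satisfies $h\ge2d$, so \eqref{eq:dir} for inconsistent edges follows from $h\le h_0$.

We call the two settings of Theorem~\ref{thm:main} the \emph{integer model} and the \emph{real model}, and put $\tau=1$ and $\tau=\log\log n$, respectively. In the integer model the word size is $\omega=\Omega(\log(n+m))$, and all our numbers occupy $\OO(1)$ words. Subtraction of reals is simulated by storing formal differences. Division by constants is avoided by scaling the instance. Unscaled distances are then recovered by adding the original lengths along a forest of tight arcs. We use the following known tools, where $N=\OO(n)$.

\begin{itemize}
\item[(T1)] Fibonacci heaps support insertion, melding, and decrease-key in constant amortized time, and deletion in logarithmic amortized time~\cite{FT}. In the integer model, a heap of $\omega^{\OO(1)}$ items supports insertion, decrease-key, and deletion in constant time~\cite{PT}. Thus deletion from a \emph{small heap}, one with $\log^{\OO(1)}n$ items, costs $\OO(\tau)$.
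\item[(T2)] Consider a sequence of $N$ keys divided into intervals. Any $M$ operations that split an interval, decrease a key, or report the interval of an element and its minimum take $\OO(M+N\tau)$ time~\cite{Gabow85,GT,Thorup}.
\item[(T3)] A minimum spanning tree of a graph with $N$ vertices and $M$ edges is found in $\OO(M+N\tau)$ time~\cite{FT,FW}.
\item[(T4)] On a fixed tree, the following take time linear in the number of vertices and queries: lowest common ancestors and level ancestors~\cite{BF}, union--find with unions along tree edges~\cite{GT}, and the minima or maxima of a given set of paths~\cite{Hagerup}.
\end{itemize}

The next lemma is the method used for sensitivity analysis in \cite{Pettie}.

\begin{lemma}\label{lem:cover}
Given values on $E$, we can find for all $w\neq s$ an edge $e$ of least value with $w\in Z(e)$, in $\OO(m+n\tau)$ total time.
\end{lemma}

\begin{proof}
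Apply (T2) to $V$ in preorder, with all keys $\infty$. For each $x$, from the root downward, split the interval of its descendants into $\{x\}$ and the intervals of its children. For each edge whose ends have lowest common ancestor $x$, decrease the keys of its ends to its value. The answer for a child of $x$ is now the minimum of its interval.
\end{proof}

The path reconstruction in \cite{IY} follows the sorted run of their algorithm. We show that their case analysis also works from $h$ alone.

\begin{lemma}\label{lem:path}
Suppose that $\ell(e)>|d(u)-d(v)|$ for all $e=\{u,v\}\notin T$. Given $h$ as in Theorem~\ref{thm:IY} with $h(t)<\infty$, a shortest unorthodox $s$--$t$ path is found in $\OO(m+n\tau)$ time.
\end{lemma}

\begin{proof}
Give an inconsistent edge $e$ the value $2a(e)$. Give a consistent edge $e$ the least value of $h(u)+2a(e)-2d(u)$ over its ends $u\ne s$, where for a tree edge only the upper end is allowed. Then $h(w)$ is the least value of an edge $e$ with $w\in Z(e)$. Trace minimizers backward from $t$, using Lemma~\ref{lem:cover}. Each step either decreases $h$, or moves to the parent without increasing $h$, so no vertex repeats. We obtain edges $e_1,\dots,e_k$, of which exactly $e_1$ is inconsistent, and vertices $w_i\in Z(e_i)$ with $w_{i-1}\in e_i$ and $w_k=t$. The numbers $h_i=h(w_i)$ satisfy $h_1=2a(e_1)$ and $h_i=h_{i-1}+2a(e_i)-2d(w_{i-1})$ for $i\ge2$.

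The tree paths of $e_1,\dots,e_i$ form a subtree $T_i$, with root $r_i$. For every non-root vertex $w$ of $T_i$, we construct an $s$--$w$ path $Q_w$ of length at most $h_i-d(w)$. It starts with $P_{r_i}$, then stays in $V(T_i)$, and has $e_1$ as its only inconsistent edge.

For $i=1$, write $e_1=\{u,v\}$ with $w$ on $P_v$. Follow $P_u$, cross $e_1$, and climb to $w$. For $i>1$, keep the old paths and write $e_i=\{u,v\}$ with $u=w_{i-1}$. Let $w\in Z(e_i)$ have no path yet.

\smallskip\noindent\textbf{Case 1.} Suppose that $w$ is on $P_v$. Then $w$ is not on $P_u$, which contains $r_{i-1}$. Hence no descendant of $w$ lies in $P_{r_{i-1}}$ or $T_{i-1}$. Follow $Q_u$, cross $e_i$, and climb to $w$.

\smallskip\noindent\textbf{Case 2.} Suppose that $w$ is on $P_u$. Then $w$ is on $P_{r_{i-1}}$. The part of $Q_u$ from $w$ to $u$ consists of descendants of $w$, and $P_v$ contains none. Follow $P_v$, cross $e_i$, and follow $Q_u$ backward to $w$.

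\smallskip
In both cases we get a path of length $\ell(Q_u)+\ell(e_i)+d(v)-d(w)\le h_i-d(w)$.

Let $i(w)$ be the first $i$ with $w\in Z(e_i)$, found by Lemma~\ref{lem:cover}. The path $Q_w$ depends on at most one earlier path $Q_u$. Up to reversal, its part from $r_{i(w)}$ on is obtained from the part of $Q_u$ from $r_{i(u)}$ on by adding edges at the two ends. Hence $Q_t$ is assembled in $\OO(n)$ time.
\end{proof}

\section{The Incidence Graph}\label{sec:inc}
\subsection{Undirected Formulation}
\begin{definition}[Incidence Graph]
The \emph{incidence graph} $I$ is the undirected bipartite graph on $V\setminus\{s\}$ and $E$ in which $e$ is joined to each $w\in Z(e)$ by an edge of length $a(e)-d(w)\ge0$.
\end{definition}

For $\eta\colon V\setminus\{s\}\to\RR\cup\{\infty\}$, consider the system
\begin{equation}\label{eq:sym}
\eta(w)\le\eta(x)+2a(e)-2d(x)\qquad(e\in E,\ x,w\in Z(e)).
\end{equation}
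It says that $\eta-d$ increases by at most the length of the walk $x,e,w$ in $I$. Hence its largest solution $\eta\le h_0$ is given by
\begin{equation}\label{eq:eta}
\eta(w)-d(w)=\min_x\{h_0(x)-d(x)+\dist_I(x,w)\}.
\end{equation}
For any $\eta$, let $\eta^\downarrow(w)$ be the minimum of $\eta(x)+2d(w)-2d(x)$ over the ancestors $x\ne s$ of $w$. It is computed in one pass down $T$.

\begin{lemma}\label{lem:sym}
If $\eta$ satisfies \eqref{eq:sym}, then $\eta^\downarrow$ satisfies \eqref{eq:dir}. If $h$ satisfies \eqref{eq:dir}, then $h^\downarrow=h$ and $h$ satisfies \eqref{eq:sym}. Consequently, the closure of $h_0$ is $\eta^\downarrow$ for the function $\eta$ in \eqref{eq:eta}.
\end{lemma}

\begin{proof}
Take $e,u,w$ as in \eqref{eq:dir}, and let $x$ attain $\eta^\downarrow(u)$. The right-hand side of \eqref{eq:dir} is then $\eta(x)+2a(e)-2d(x)$. If $x\in Z(e)$, this is at least $\eta(w)\ge\eta^\downarrow(w)$. Otherwise $x$ is an ancestor of both ends of $e$, and hence of $w$. The bound then follows from $a(e)\ge d(w)$.

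Conversely, \eqref{eq:dir} for the upper ends of tree edges gives $h(u)\le h(x)+2d(u)-2d(x)$ for all ancestors $x\neq s$ of $u$. So $h^\downarrow=h$. Taking as $u$ the end of $e$ that is a descendant of $x$ gives \eqref{eq:sym}.

Finally, let $h$ be the closure. Maximality of $h$ gives $\eta^\downarrow\le h$, and maximality of $\eta$ gives $h=h^\downarrow\le\eta^\downarrow$.
\end{proof}

\subsection{A Representation of Linear Size}
The graph $I$ may have $\Theta(nm)$ edges. To compress it, we use a standard tree partition (cf.~\cite{Frederickson}). Working upward, mark $s$ and $\OO(n/\log^3n)$ further vertices so that every component of unmarked vertices has size $\OO(\log^3n)$. Also mark the lowest common ancestors of marked vertices. Cut $T$ at the marked vertices into edge-disjoint subtrees. Each has a marked root, its \emph{top}, and at most one other marked vertex, its \emph{bottom}, which is a leaf. Greedily merge bottomless subtrees that have the same top. In linear time we obtain $\OO(1+n/\log^3n)$ \emph{clusters} with $\OO(\log^3n)$ edges each. The path between the top and the bottom of a cluster is its \emph{spine}.

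An edge $e\in E$ is \emph{local} if $Z(e)$ lies in one cluster, and \emph{global} otherwise. A cluster $C$ and its local edges form a graph $G_C$, rooted at the top, to which the closure problem and Lemma~\ref{lem:sym} apply.

The clusters divide the tree path of a global edge into \emph{pieces}. All pieces but the first and last are spines; we call them \emph{middle} pieces. We write a piece in $C$ as a path $C[u,x]$, where $x$ is the top if the top is one of its ends, and the bottom otherwise. We call $x$ its \emph{type}.

The following gadget rests on a simple fact. Once a bound is known on all of $C[u,x]$, extending it to the tree path of an edge $\{u,v\}$ is the same as extending it to $C[v,x]$.

\begin{definition}[Gadgets]
Let $x$ be the top or the bottom of $C$. The digraph $K(C,x)$ has one node for each tree edge of $C$. For a vertex $v\ne x$ of $C$, let $[v]$ be the first edge of $C[v,x]$. The arcs are as follows.
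\begin{itemize}
\item Each tree edge has an arc of length $0$ to the next tree edge toward $x$, if there is one.
\item For each edge $e=\{u,v\}$ of $G_C$ (including tree edges) and each order of its ends such that $u$ is not the top and $v\ne x$, there is an arc from the node $u$ to $[v]$ of length $2a(e)-2d(u)$.
\end{itemize}
\end{definition}

Add one node for each global edge, called a \emph{terminal}. For each piece $C[u,x]$ of a global edge $e$, add the following arcs.
\begin{itemize}
\item An \emph{entry} of length $a(e)$ goes from $e$ to the node $[u]$ of $K(C,x)$.
\item The piece consists of one or two vertical paths. For the lowest edge $w$ of each, an \emph{exit} of length $a(e)-2d(w)$ goes from the node $w$ to $e$. If $x$ is the top, exits leave every gadget of $C$. If $x$ is the bottom, they leave only $K(C,x)$.
\end{itemize}

There are too many middle pieces to do this explicitly, so we route their entries and exits through hubs. The spines are the edges of a tree, say with $k$ edges, in which the middle pieces of $e$ form a path. This path is a union of at most four members of the family $\mathcal P_1$ of vertical paths whose number of edges is a power of two. Each of the $\OO(k\log k)$ members of $\mathcal P_1$ is a union of $\OO(\log^2k)$ members of the family $\mathcal P_2$ of dyadic intervals of heavy paths. The total size of $\mathcal P_2$ is $\OO(k\log k)$.

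Create an entry hub and an exit hub for each member of each family. Following the decompositions above, realize an entry as $e\to\mathcal P_1\to\mathcal P_2\to[u]$ with lengths $a(e),0,0$. Realize an exit as $w\to\mathcal P_2\to\mathcal P_1\to e$ with lengths $-2d(w),0,a(e)$. Arcs that do not touch a terminal are shared, and there are $\OO(k\log^3k)=\OO(n)$ of them.

Finally, add a \emph{mirror}: a second copy of all non-terminal nodes and all arcs, with every arc reversed, attached to the same terminals. Call the whole digraph $H$. It has $\OO(n)$ non-terminals and $\OO(m)$ arcs, and each terminal has constant degree. By (T4) it is built in linear time. A \emph{route} is a walk in $H$ from a terminal to a terminal whose inner nodes are non-terminals.

\begin{lemma}\label{lem:emulate}
For all global edges $e,f$, we have $\dist_H(e,f)=\dist_I(e,f)$.
\end{lemma}

\begin{proof}
$(\le)$ Split a path in $I$ at its global edges. It suffices to treat a path $e,w_1,e_1,\dots,e_{j-1},w_j,f$ with all $e_i$ local. All $w_i$ then lie in one cluster $C$, and the length is
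\[
a(e)+a(f)+\sum_{i<j}2a(e_i)-\sum_{i\le j}2d(w_i).
\]
Let $x$ and $x'$ be the types of the pieces of $e$ and $f$ in $C$. Because of the mirror, we may exchange $e$ and $f$. So assume that $(x,x')$ is not (top, bottom); then $K(C,x)$ has exits to $f$.

Let $g$ be the distance in $K(C,x)$ from the head of the entry of $e$. It vanishes on the piece of $e$, so $g(w_1)=0$. For an edge $e'=\{u,v\}$ of $G_C$ with $u$ not the top, we have $Z(e')\subseteq C[u,x]\cup C[v,x]$. The node $u$ reaches the first set at cost $0$ and the second at cost $2a(e')-2d(u)$. Thus $g$ satisfies \eqref{eq:dir} in $G_C$. Let $w$ be the lowest edge of the vertical part of the piece of $f$ that contains $w_j$. By Lemma~\ref{lem:sym},
\[
g(w)\le\sum_{i<j}\bigl(2a(e_i)-2d(w_i)\bigr)+2d(w)-2d(w_j).
\]
Adding the entry and the exit gives a route that is no longer than the path.

\smallskip\noindent
$(\ge)$ By symmetry, it suffices to consider a route from $e$ to $f$ outside the mirror. Suppose that it travels length $\gamma$ inside $K(C,x)$ and exits at $w$, so its length is $a(e)+\gamma+a(f)-2d(w)$.

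For tree edges $p$ of $C$, put $\eta(p)=\dist_I(e,p)+d(p)-a(e)$. Regard $a$ and $d$ as heights of the nodes of $I$. Each edge of $I$ is as long as the height difference of its ends, so $\eta\ge0$. Moreover, $\eta$ vanishes on the piece of $e$ and satisfies \eqref{eq:sym} in $G_C$. Hence $\eta^\downarrow$, taken in $G_C$, satisfies \eqref{eq:dir}.

By induction along the route, $\eta^\downarrow$ is at most the length traveled so far inside the gadget, both on the current tree edge and on all edges between it and $x$. For the arc of an edge $e'=\{u,v\}$, this follows from \eqref{eq:dir} and $C[v,x]\subseteq Z(e')\cup C[u,x]$. Therefore $\eta^\downarrow(w)\le\gamma$. That is, some ancestor $p$ of $w$ below the top satisfies
\[
\eta(p)-2d(p)\le\gamma-2d(w).
\]
If $p\in Z(f)$, then $\dist_I(e,f)\le a(e)+a(f)+\eta(p)-2d(p)$, and we are done.

Otherwise the piece of $f$ lies among the descendants of $p$, so its type is the bottom $z$. By the rule for exits, $x=z$ as well. Since $z$ is a leaf of $C$, both pieces contain the tree edge $z$. Hence $\dist_I(e,f)\le a(e)+a(f)-2d(z)$. This suffices because $d(z)\ge d(p)$ and $\eta(p)\ge0$.
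\end{proof}

\subsection{Smoothing}
An \emph{instance} is a digraph with nonnegative arc lengths $\lambda$ and initial values on its vertices. The distance $D(v)$ is the minimum, over paths ending at $v$, of the initial value of the first vertex plus the length. Vertices with $D(v)=\infty$ are deleted in advance.

\begin{definition}[Smoothness]
An instance is \emph{$b$-smooth} if the following holds for every $W\ge0$. In the subgraph of arcs of length at most $W$, every arc $uv$ in a weak component with at least $b$ vertices satisfies $|D(u)-D(v)|\le bW$.
\end{definition}

Undirected graphs are $1$-smooth, and smoothness is preserved when $b$ increases.

\begin{lemma}\label{lem:smooth}
Given values $y_0$ on the global edges, computing $y(f)=\min_e\{y_0(e)+\dist_I(e,f)\}$ for all global $f$ reduces in $\OO(m+n\tau)$ time to one $\OO(\log^3n)$-smooth instance with $\OO(n)$ vertices and $\OO(m)$ arcs.
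\end{lemma}

\begin{proof}
Assign layers $j=1,2$ to the entry hubs, $3$ to the gadgets, and $4,5$ to the exit hubs, in the order in which routes visit them. In the mirror, replace $j$ by $6-j$. A terminal has layer $0$ as a tail and $6$ as a head. Every arc either lies in a gadget or increases the layer.

Delete the non-terminals that are on no route. For each other non-terminal $p$, let $\din(p)$ and $\dout(p)$ be the least lengths of the part of a route before and after $p$. On terminals, let both be $0$. They are computed layer by layer, using Dijkstra's algorithm with small heaps in the gadgets, where lengths are nonnegative.

Put $R(p)=\din(p)+\dout(p)$. For an arc $\alpha=pp'$ of length $\lambda_0$, put $R(\alpha)=\din(p)+\lambda_0+\dout(p')$, the least length of a route through $\alpha$. Routes have nonnegative length by Lemma~\ref{lem:emulate}, so $0\le R(p),R(p')\le R(\alpha)$. Use the potential $\pi(p)=j(p)R(p)-6\,\din(p)$, which vanishes on terminals. With $j=j(p)$ and $j'=j(p')$, the new length of $\alpha$ is
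\begin{align*}
\lambda(\alpha)&\coloneqq6\lambda_0+\pi(p')-\pi(p)\\
&=j\bigl(R(\alpha)-R(p)\bigr)+(6-j')\bigl(R(\alpha)-R(p')\bigr)+(j'-j)R(\alpha)\ \ge\ 0.
\end{align*}
Hence $R(\alpha)\le\lambda(\alpha)$ if $\alpha$ increases the layer. If $\alpha$ lies in a gadget, then
\begin{equation}\label{eq:lip}
\max\{R(p),R(p')\}\le R(\alpha)\le\min\{R(p),R(p')\}+\lambda(\alpha).
\end{equation}
Give the terminals the initial values $6y_0$, so that $D=6y$ on them. A shortest route through $\alpha$ and its mirror image form a closed walk of new length $12R(\alpha)$. Thus $|D(p)-D(p')|\le12R(\alpha)$.

Now bypass the terminals. Replace each pair of an arc into a terminal and an arc out of it by one arc of the total length, and pass the initial values on to the out-neighbors. This creates $\OO(m)$ arcs, and the distances of the terminals are recovered afterward in $\OO(m)$ time.

Consider arcs of length at most $W$. Across such an arc that is not a gadget arc, $D$ changes by at most $12W$, and $R\le W$ at both ends. Let $b_0=\OO(\log^3n)$ bound the size of a gadget. In a weak component with more than $b_0$ vertices, any gadget arc $\alpha$ is connected to an end of a non-gadget arc by fewer than $b_0$ gadget arcs. So $R(\alpha)\le(b_0+1)W$ by \eqref{eq:lip}, and the instance is $12(b_0+1)$-smooth.
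\end{proof}

\section{An $\OO(m+n\tau)$-Time Algorithm with Tree Clustering}\label{sec:main}
We use the following theorem, which is proved in Section~\ref{sec:smooth}.

\begin{theorem}\label{thm:smooth}
Let $b=\log^{\OO(1)}n$. The distances in a $b$-smooth instance with $N=\OO(n)$ vertices and $M$ arcs can be computed deterministically in $\OO(M+N\tau)$ time.
\end{theorem}

\subsection{Algorithm Description}
\begin{algorithm*}[{{\sc Closure}$[G,\ell,T,h_0]$}]
\begin{description}
\item[]
\item[Step 1.] Construct the clusters. In each $G_C$, compute the closure $h_1$ of $h_0$.
\item[Step 2.] For each global $f$, set $y_0(f)\leftarrow\min_{w\in Z(f)}\{h_1(w)-2d(w)\}+a(f)$ by (T4).
\item[Step 3.] Compute $y$ as in Lemma~\ref{lem:smooth}.
\item[Step 4.] By Lemma~\ref{lem:cover}, set $h_2(w)$ to the minimum of $h_1(w)$ and all $y(f)+a(f)$ with $f$ global and $w\in Z(f)$.
\item[Step 5.] In each $G_C$, compute the closure $h_3$ of $h_2$. Return $h_3^\downarrow$, taken in $T$.
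\end{description}
\end{algorithm*}

\begin{lemma}
{\sc Closure} returns the closure $h$ of $h_0$.
\end{lemma}

\begin{proof}
The function $h$ satisfies \eqref{eq:dir} in each cluster and \eqref{eq:sym} in $G$. This gives $h\le h_1$, $h\le h_2$, and $h\le h_3$ in turn, so $h=h^\downarrow\le h_3^\downarrow$.

Conversely, take a path in $I$ attaining \eqref{eq:eta}. Both $h_1$ and $h_3$ satisfy \eqref{eq:sym} for local edges. Thus Steps 1--2 account for the path up to its first global edge, Step 3 for the part up to its last global edge, and Steps 4--5 for the rest. If it has no global edge, Step 1 accounts for all of it. Hence $h_3\le\eta$, and $h_3^\downarrow\le\eta^\downarrow=h$ by Lemma~\ref{lem:sym}.
\end{proof}

\subsection{Computational Time Analysis}
\begin{lemma}\label{lem:time}
The closure problem is solved in $\OO(m+n\tau)$ time.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:smooth}, only the closures inside the clusters remain to be bounded. The graphs $G_C$ have $\OO(n)$ vertices and at most $m$ edges in total.

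An instance with $n'$ vertices and $m'$ edges can be solved directly, as in \cite[Section 5.1]{IY}. Among parallel edges keep only a shortest one, preferring the tree edge. Run Dijkstra's algorithm with a heap containing both vertices, keyed by their initial values, and edges. When $h(u)$ is fixed, insert each incident edge $e$ with key $h(u)+2a(e)-2d(u)$. When an unfixed vertex is extracted, fix it at its key. When $e$ is extracted, fix all unfixed members of $Z(e)$ at its key. They are found by union--find, contracting the fixed tree edges. Only $\OO(n'^2)$ items enter the heap. In the integer model this takes $\OO(m')$ time per cluster, as required.

In the real model the direct method takes $\OO(m'+n'^2\log n')$ time. We therefore apply {\sc Closure} recursively for two more levels, solving Step 3 there by Dijkstra's algorithm with Fibonacci heaps. These instances have $\log^{\OO(1)}n$ vertices, so the two levels cost $\OO(m+n\log\log n)$. The final clusters have $n'=\OO((\log\log\log n)^3)$ vertices. On them the direct method costs $\OO(m+nn'\log n')=\OO(m+n\log\log n)$ in total.
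\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $T$ by Theorem~\ref{thm:smooth}, and find the inconsistent edges with $\OO(m)$ group operations. Next, lengthen each non-tree edge slightly. In the integer model, multiply all lengths by $n$ and add $1$ to each non-tree edge. In the real model, add a symbolic $\varepsilon>0$, using lexicographically ordered pairs. Then $T$ remains a shortest-path tree, every optimal path for the new lengths is optimal for the old ones, and the hypothesis of Lemma~\ref{lem:path} holds.

Compute the function $h_0$ of Theorem~\ref{thm:IY} by Lemma~\ref{lem:cover}, and its closure by Lemma~\ref{lem:time}. This gives the optimal lengths for all targets. If $P_t$ is non-zero, return it. Otherwise apply Lemma~\ref{lem:path}, or report that there is no solution if $h(t)=\infty$.
\end{proof}

\section{An $\OO(M+N\tau)$-Time Algorithm for Smooth Instances}\label{sec:smooth}
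We may assume $b\ge\log n$. Contract each weak component of zero-length arcs that has at least $b$ vertices. Since $D$ is constant on it, this preserves distances and smoothness. Then treat each weak component of the instance separately. Dijkstra's algorithm suffices by (T1) if $N<b$, or if $N\le\omega$ in the integer model, so we exclude these cases. Minimum spanning trees (MSTs) are taken with directions ignored. Put $B=2b^3$, and let $\beta$ be the least power of two with $\beta\ge16B$.

\begin{definition}[Guides]
A \emph{guide} is a partition of the vertices into \emph{cells}, together with a tree $\mathcal T$ on the cells. Each edge $g$ of $\mathcal T$ has a \emph{width} $\theta(g)>0$, given by its index in an increasing list of $\OO(N)$ numbers whose consecutive ratios are at least $\beta$. We require the following.
\begin{itemize}
\item[(G1)] An arc between different cells has length at least $\theta(g)$ for every $g$ on the path between them in $\mathcal T$.
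\item[(G2)] On the union of the two cells joined by $g$, the function $D$ varies by at most $\beta^3\theta(g)$.
\item[(G3)] Each cell is \emph{small} or \emph{wide}. A small cell has at most $\beta$ vertices. A wide cell is a leaf of $\mathcal T$, say with edge $g$. It induces a digraph whose strong components have at most $\beta$ vertices, and $D$ varies on it by $\OO(\theta(g))$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:intguide}
In the integer model, a guide is found in linear time.
\end{lemma}

\begin{proof}
For all $i\ge0$, consider the weak components formed by the arcs shorter than $\beta^i$. The cells are the maximal ones among those with fewer than $b$ vertices. They are subtrees of an MST, and contracting them gives $\mathcal T$. Put $\theta(g)=\beta^i$ if $\beta^i\le\lambda(g)<\beta^{i+1}$. Since $i=\OO(\omega)=\OO(N)$, all of this takes linear time by most-significant-bit computation, counting sort, (T3), and (T4).

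Condition (G1) is the cycle property of an MST. If $\theta(g)=\beta^i$, the two cells of $g$ are connected by fewer than $2b$ arcs shorter than $\beta^{i+1}$. By maximality, these lie in a component with at least $b$ vertices. So $D$ varies on the two cells by at most $2b^2\beta^{i+1}$, which gives (G2).
\end{proof}

We first solve instances that come with a guide, and return to the real model in Section~\ref{sec:real}.

\subsection{Algorithm Description}
Build a hierarchy of \emph{nodes} as follows. Its leaves are the cells, with $\theta_X=0$. For each width $\theta$, take the edges of $\mathcal T$ of width at most $\theta$. Each of their components $X$ that contains an edge of width $\theta$ is an internal node, with $\theta_X=\theta$. Nodes are ordered by inclusion. There are $\OO(N)$ of them, and they are found in linear time by counting sort and (T4). By (G1), arcs between different children of $X$ have length at least $\theta_X$.

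Write $\theta(S)$ for the total width of a subtree $S$ of $\mathcal T$. By (G2), $D$ varies on $S$ by at most $\beta^3\theta(S)$, provided that $S$ has an edge. Summing a geometric series for each edge gives
\begin{equation}\label{eq:mass}
\sum_{X\text{ internal}}\theta(X)/\theta_X\le2N.
\end{equation}

Root $\mathcal T$, and order the children of $X$ by the preorder of their highest cells. Give a child $Y$ the weight $\theta(Y)$ plus the total width of the path from its highest cell to that of the next child, if any. These weights sum to at most $3\theta(X)$. Greedily divide the children into consecutive \emph{packs}, each of which is a single child or has weight at most $b\theta_X$. There are at most $1+6\theta(X)/(b\theta_X)$ packs. On a pack with two or more children, $D$ varies by at most $b\beta^3\theta_X$.

Each vertex has a tentative distance, starting from its initial value. To \emph{scan} a vertex is to relax its outgoing arcs. For a vertex set $Y$, let $\key(Y)$ be the least tentative distance, and $\nxt(Y)$ the least true distance, of an unscanned vertex in $Y$. We store the tentative distances by (T2) in the leaf order of the hierarchy. This supplies the keys of unopened packs, and of their children when they are opened. Each internal node $X$ also has a queue $Q_X$ of children $Y$ with values $\val(Y)$. We call the following procedure on the root of the hierarchy with $q=\infty$.

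\begin{algorithm*}[{{\sc Visit}$[X,q]$}]
\begin{description}
\item[]
\item[Step 1.] If $X$ is a small cell, then while $\key(X)<q$, scan a vertex attaining $\key(X)$. If $X$ is a wide cell, update its tentative distances by running Dijkstra's algorithm on its strong components in topological order, using only arcs within $X$; then scan its unscanned vertices of tentative distance less than $q$. In both cases, return $\key(X)$.
\item[Step 2.] On the first call for $X$, split $X$ into its packs and put them in a Fibonacci heap.
\item[Step 3.] Let $p$ be the minimum of the values in $Q_X$ and the keys of the unopened packs of $X$. If $p\ge q$, return $p$. Otherwise, begin the \emph{window} $[p,p+\theta_X/2)$.
\item[Step 4.] Open each pack whose key is less than $p+\theta_X/2$. That is, remove it from the heap and insert each of its children $Y$ into $Q_X$ with value $\min\{\key(Y),p+\beta^4\theta_X\}$.
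\item[Step 5.] For each $Y\in Q_X$ with $\val(Y)<p+\theta_X/2$ in turn, remove $Y$ and set $p'\leftarrow\textsc{Visit}[Y,p+\theta_X/2]$. If $Y$ still has an unscanned vertex, reinsert it with value $\min\{p',p+\beta^4\theta_X\}$. Then go to Step 3.
\end{description}
Whenever the tentative distance of $v$ decreases, every larger value of a queued node containing $v$ is decreased to it. The key of an unopened pack containing $v$ is updated in the same way.
\end{algorithm*}

\subsection{Correctness}
A call {\sc Visit}$[X,q]$ is \emph{legal} if $D(u)+\lambda(uv)\ge q+\theta_X$ for every arc $uv$ entering $X$ with $u$ unscanned. The initial call is legal. We maintain the invariant that every vertex is scanned at its true distance, and that every queued node satisfies
\begin{equation}\label{eq:inv}
\nxt(Y)\le\val(Y)\le\key(Y).
\end{equation}

\begin{lemma}\label{lem:visit}
A legal call preserves the invariant and scans only vertices with $D<q+\theta_X$. It ends with $\nxt(X)\ge q$ and returns a number between $\nxt(X)$ and $\key(X)$. Every window of $X$ begins at the current value of $\nxt(X)$, and the windows of $X$ are disjoint.
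\end{lemma}

\begin{proof}
Let $v\in X$ be unscanned with $D(v)<q+\theta_X$. Take the longest suffix of a shortest path to $v$ that consists of unscanned vertices of $X$. By legality, the first vertex of this suffix either starts the path or has a scanned predecessor. Its tentative distance is therefore correct. In particular,
\begin{equation}\label{eq:front}
\nxt(X)<q+\theta_X\quad\Longrightarrow\quad\key(X)=\nxt(X).
\end{equation}
These facts prove the lemma for both kinds of cells.

For internal $X$ we use induction. In Step 3, \eqref{eq:inv} gives $\nxt(X)\le p\le\key(X)$. By \eqref{eq:front}, we have $\nxt(X)\ge q$ if $p\ge q$, and $p=\nxt(X)$ otherwise. In the latter case, every arc $uv$ that enters a child $Y$ from an unscanned vertex satisfies $D(u)+\lambda(uv)\ge p+\theta_X$, whether or not $u\in X$. The limit $q'=p+\theta_X/2$ passed to $Y$ satisfies
\begin{equation}\label{eq:limit}
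q'+\theta_Y\le p+\theta_X<q+\theta_X.
\end{equation}
Hence the calls in Step 5 are legal and scan only vertices with $D<p+\theta_X$.

For \eqref{eq:inv}, it remains to check that $\nxt(Y)\le p+\beta^4\theta_X$ at each insertion. In Step 4, the pack contains a vertex with $D<q'$. Either the pack is $Y$ alone, or $D$ varies on it by at most $b\beta^3\theta_X$, and both cases give the bound. In Step 5, $Y$ has a scanned vertex, and all its scanned vertices have $D<p+\theta_X$. By (G2), consecutive values of $D$ on $Y$ differ by at most $\beta^3\theta_X$, which again gives the bound.

During Step 5, no value in $Q_X$ or key of a pack of $X$ is set to less than $q'$. Thus $\key(X)\ge q'$ afterward, and $\nxt(X)\ge q'$ by \eqref{eq:front}. So the windows are disjoint, and each scans at least one vertex.
\end{proof}

\subsection{Computational Time Analysis}
\begin{lemma}\label{lem:guided}
Given a guide, the distances are computed in $\OO(M+N\tau)$ time.
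\end{lemma}

\begin{proof}
\emph{Calls.} By \eqref{eq:inv} and Lemma~\ref{lem:visit}, each call for a child $Y$ of $X$ scans a vertex whose distance lies in the current window of $X$. So a small cell is called at most once per vertex, and a wide cell $\OO(1)$ times. With small heaps, Step 1 costs $\OO(M+N\tau)$ in total.

For internal $Y$, we count the windows of $X$ that contain a value of $D$ on $Y$. Delete from the subtree $Y$ the edges of width greater than $\theta_X/\beta^3$. A remaining component $S$ with an edge meets at most $2+2\beta^3\theta(S)/\theta_X$ windows. An isolated cell meets at most one window per vertex. Over all $Y$, each edge is deleted at most three times and each cell is isolated at most three times. The terms $\beta^3\theta(g)/\theta_X\le1$ of an undeleted edge $g$ decrease geometrically along the ancestors. Hence there are $\OO(N)$ calls, and thus $\OO(N)$ windows and insertions.

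\smallskip\emph{Packs.} Deleting $k$ packs from one Fibonacci heap costs $\OO(k+(k-1)\log N)$. By \eqref{eq:mass}, the total is $\OO(N+(N/b)\log N)=\OO(N)$.

\smallskip\emph{Queues.} Represent $Q_X$ by a list of small heaps. Each heap receives $\beta^4$ consecutive insertions, and is discarded once it has received them all and become empty. Steps 3 and 5 inspect the minimum of every heap in the list. An inserted value is at most $p+\beta^4\theta_X$, so its item leaves within $\OO(\beta^4)$ windows. Every call begins at least one window. Thus a heap is inspected $\OO(\beta^4)$ times after its last insertion, and we charge these inspections to its insertions. The newest heap costs $\OO(1)$ per window. Apart from decreases, the queues take $\OO(N\tau)$ time.

\smallskip\emph{Decreases.} Suppose that an arc $uv$ between different cells is relaxed. Let $X$ be the lowest node containing both ends, let $p$ be the start of its current window, and let $Y$ be its child containing $v$. The new tentative distance is at least $p+\theta_X$. By \eqref{eq:limit}, all windows so far of any node $X'\subseteq Y$ began before $p+\theta_X/2+\theta_Y$. If $X'$ is at least five generations below $X$, all values in $Q_{X'}$ are therefore at most
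\[
p+\theta_X/2+\theta_Y+\beta^4\theta_{X'}\le p+\theta_X.
\]
The node $X$ and its ancestors are being visited, so they are not queued. Hence only five queued nodes, one pack, and the heap of one cell can be affected. They are found by (T2) and (T4), and each update takes constant amortized time.
\end{proof}

Lemmas~\ref{lem:intguide} and~\ref{lem:guided} prove Theorem~\ref{thm:smooth} in the integer model, and thus Theorem~\ref{thm:main}(1).

\subsection{Guides for Real Lengths}\label{sec:real}
With real lengths, we cannot afford to sort the MST edges even approximately. We sort only $\OO(N/b)$ numbers, and modify the instance around vertices whose scale is not close to any known one. The use of regions, radial arcs, and vertex copies is adapted from \cite{GH}.

\begin{lemma}\label{lem:realguide}
In the real model, a $b$-smooth instance reduces in $\OO(M+N\tau)$ time to an instance with $\OO(N)$ vertices, $\OO(M+N)$ arcs, and a guide.
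\end{lemma}

The rest of this section proves the lemma. Note that multiplication by a positive integer $k$ takes $\OO(\log k)$ additions.

\paragraph{Cells and regions.}
Fix an MST, breaking ties consistently, and start with singleton \emph{open} cells. For an open cell $X$, let $g$ be the lightest MST edge leaving it, and let $X'$ be the cell at the other end.
\begin{itemize}
\item If $X'$ is closed, close $X$ with parent $X'$ and \emph{scale} $\rho(X)=\lambda(g)$.
\item If $X'$ is open and $g$ is also its lightest leaving edge, merge the two. If the union has at least $b$ vertices, close it as a root with scale $\lambda(g)$.
\item Otherwise, leave $X$ on a stack and treat $X'$ first.
\end{itemize}
This takes $\OO(N)$ steps. Only the $b$ lightest MST edges at each vertex matter, so linear-time selection and meldable heaps give $\OO(N\log b)$ time.

Every cell has fewer than $2b$ vertices, and its inner MST edges are no longer than any arc joining it to another cell. Scales do not increase toward a root, and they are positive by the initial contraction. Write $\rho(v)$ for the scale of the cell of $v$. By the cut property, an arc $uv$ between different cells has length at least $\rho(u)$ and $\rho(v)$.

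Call a cell \emph{central} if it is a root or its depth lies in the least populated residue class modulo $b$. Assign each cell to its nearest central ancestor. This divides the MST into $\OO(N/b)$ subtrees, called \emph{regions}. Fix a vertex in each central cell, and let $c(v)$ be the one in the region of $v$. The cell of $v$ and its ancestors contain at least $b$ vertices and are connected by arcs of length at most $\rho(v)$. Fewer than $2b^2$ of these arcs lead from $v$ to any vertex $v'$ of its central cell. By smoothness,
\begin{equation}\label{eq:center}
|D(v)-D(v')|\le B\rho(v).
\end{equation}
Call the MST edges between regions \emph{links}. By \eqref{eq:center} and smoothness, $D$ varies by at most $3B\lambda(g)$ on the central cells of two regions joined by a link $g$. So it varies by at most $3BN\mu$ on the central cells of regions connected by links of length at most $\mu>0$.

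For an arc $\alpha$, let $\mu(\alpha)\le\lambda(\alpha)$ be the greatest length of a link on the MST path between its ends, or $0$ if there is none. It is found by (T4). The arc is \emph{macro} if $\lambda(\alpha)<\beta N\mu(\alpha)$, and \emph{radial} otherwise. The threshold is computed once per link. An arc $uv$ is \emph{tight} if $D(v)=D(u)+\lambda(uv)$.

\begin{claim}\label{cl:valley}
An $x$--$z$ path of tight radial arcs has length at most $\beta\max\{\rho(x),\rho(z)\}$. The same bound holds for the scale of each of its vertices.
\end{claim}

\begin{proof}
Let $\Lambda$ be its length. The regions of $x$ and $z$ are connected by links of length at most $\Lambda/(\beta N)$. Hence
\[
\Lambda=D(z)-D(x)\le B\rho(x)+B\rho(z)+3B\Lambda/\beta,
\]
which gives the first bound. Any cell on the path other than that of $x$ is entered by an arc at least as long as its scale.
\end{proof}

Delete the radial arcs $uv$ longer than $\beta\max\{\rho(u),\rho(v)\}$, since they are not tight. Every remaining radial arc satisfies
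\begin{equation}\label{eq:mu}
\mu(uv)\le\max\{\rho(u),\rho(v)\}/N.
\end{equation}

\paragraph{Rounding.}
Two cells are \emph{close} if an arc joins them and their scales differ by a factor of at most $\beta^4$. The components under closeness are \emph{zones}. A zone and its vertices are \emph{anchored} if the zone
\begin{itemize}
\item[(i)] contains a central cell or has at least $b$ cells, or
\item[(ii)] contains an end $v$ of a macro arc $\alpha$ with $\lambda(\alpha)\le\beta^4\rho(v)$.
\end{itemize}
Otherwise they are \emph{floating}. A floating zone has fewer than $2b^2\le\beta$ vertices.

Charge a zone of type (ii) to the link attaining $\mu(\alpha)$, and note that $\mu(\alpha)/\beta^4\le\rho(v)\le\beta N\mu(\alpha)$. For each link $g$, take the smallest interval containing $[\lambda(g),\beta N\lambda(g)]$ and all scales in the zones charged to $g$. For each zone of type (i), take the interval spanned by its scales. Also take the single point $\xi_{\max}=\beta^4\max_v\rho(v)$. These are $\OO(N/b)$ intervals, and the base-$\beta$ logarithms of the ratios of their endpoints sum to $\OO(N+(N/b)\log N)=\OO(N)$.

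Sort the intervals. Let $\theta_1$ be the least point of their union, and let $\theta_{i+1}$ be its least point that is at least $\beta\theta_i$. This list has $\OO(N)$ terms and is built in $\OO(N\tau)$ time. Each point $\xi$ of the union lies in some $[\theta_i,\beta\theta_i)$; we write $\langle\xi\rangle=\theta_i$.

We round $\xi_{\max}$, the link lengths, and one scale in each zone of type (i) by binary search, in $\OO(N)$ total time. The length of a macro arc can then be rounded in $\OO(\tau)$ time, because its index is within $\OO(\log N)$ of that of its link. We will do this for only $\OO(N)$ arcs. Every other anchored scale has an index within $\OO(1)$ of that of a close cell or of the macro arc in (ii). Thus all anchored scales are rounded in $\OO(N\tau)$ time.

\paragraph{Boxes.}
An arc $\alpha$ is \emph{heavy} at a floating end $v$ if it is macro, or if it is radial and its other end $u$ is anchored with $\rho(u)>\rho(v)$. Put $\xi(\alpha)=\lambda(\alpha)$ in the first case and $\xi(\alpha)=\rho(u)$ in the second. In both cases, $\beta^4\rho(v)<\xi(\alpha)\le\lambda(\alpha)$.

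Consider a floating zone with least scale $\sigma_0$. For each $\sigma=\beta^j\sigma_0$ with $j\ge0$, its vertices with $\sigma\le\rho(v)<\beta^2\sigma$ form a \emph{box} $X$ with \emph{base} $\sigma(X)=\sigma$. Each floating vertex lies in one or two boxes. They are found by moving between close cells, as above.

Write $X\succ X'$ if $\sigma(X)>\sigma(X')$ and a radial arc, in either direction, has one end in $X$ and the other in $X'$. In a topological order of $\succ$, define $L(X)$ as the minimum of $\langle\xi_{\max}\rangle$, of $\langle\xi(\alpha)\rangle$ over the arcs heavy at a vertex of $X$, and of $L(X'')$ over $X''\succ X$. Only the least $\xi(\alpha)$ of each box needs rounding. By induction $L(X)>\beta^3\sigma(X)$, so
\begin{equation}\label{eq:L}
\rho(v)<L(X)/\beta\qquad(v\in X).
\end{equation}

\paragraph{The new instance.}
Keep the anchored vertices. Replace each floating vertex $v$ by a \emph{descending} copy $v_X^-$ and an \emph{ascending} copy $v_X^+$ for each box $X\ni v$. Copies inherit initial values. The arcs are as follows, where those in (a) and (b) keep their lengths.
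\begin{itemize}
\item[(a)] A radial arc $uv$ between floating vertices gives $u_X^-v_{X'}^-$ whenever $X=X'$ or $X\succ X'$. It gives $u_X^+v_{X'}^+$ whenever $X=X'$ or $X'\succ X$.
\item[(b)] Every other arc is kept, with each floating end replaced by all its copies of one sign. If the arc is heavy at that end, a head is descending and a tail is ascending. If it is not, a head is ascending and a tail is descending.
\item[(c)] There is an arc of length $0$ from each descending copy of $v$ to each ascending copy of $v$.
\item[(d)] There is an arc of length $L(X)/2$ from $c(v)$ to each of $v_X^-$ and $v_X^+$.
\end{itemize}
Let $D'$ be the new distances. We regard an anchored vertex as its own copy.

\begin{claim}
For every $v$, the minimum of $D'$ over the copies of $v$ is $D(v)$.
\end{claim}

\begin{proof}
Giving each copy of $v$ the value $D(v)$ yields a feasible potential; for (d), use \eqref{eq:center} and \eqref{eq:L}. So $D'\ge D$, and it remains to lift a shortest path.

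Take a maximal subpath of floating vertices and radial arcs. Extend it by the preceding or following arc if that arc is not heavy. Such an arc is radial, and its anchored end has a scale more than $\beta^4$ times smaller than its floating end. Let $z$ have the least scale on the extended subpath. By Claim~\ref{cl:valley}, $\rho(y)\le\beta\rho(x)$ whenever $x,y,z$ occur in this order or in the reverse order. In particular, an added anchored end must be $z$ itself.

Lift the floating vertices up to $z$ to descending copies. For a vertex $y$, consider the least scale seen since the subpath last entered the zone of $y$, and use the box of this zone with the largest base not exceeding it. This box contains $y$, by the inequality above. The base does not increase within a zone. When the zone changes, the scale drops by a factor greater than $\beta^4$, so the base decreases. Hence the required arcs of type (a) exist.

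Lift the floating vertices from $z$ on to ascending copies in the same way, reading the subpath backward. If $z$ is floating, join the two parts by (c). The arcs before and after the maximal subpath are available by (b).
\end{proof}

It follows that $|D'(v_X^\pm)-D(c(v))|\le L(X)/2$. Now apply the potential $\pi(v_X^\pm)=\pm L(X)/4$, with $\pi=0$ on anchored vertices. That is, add $\pi(v)-\pi(u)$ to the length of each arc $uv$, and add $\pi$ to the initial values.

Take the arcs of type (a) whose two boxes have the same $L$. Call the weak components that they form on the copies \emph{groups}. Each group has one sign and one value $L$. Its strong components lie within single boxes, so they have at most $\beta$ vertices.

After the shift, every arc of type (a) or (b) retains at least half of its length. Moreover, every arc joining a group to another vertex has length at least $L/8$. We check both facts by type.
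\begin{itemize}
\item An arc of type (a) gains a quarter of the difference between its two values of $L$. Distinct values differ by a factor of at least $\beta$.
\item An arc $\alpha$ of type (b) loses $L/4\le\lambda(\alpha)/4$ at a heavy end, and gains $L/4$ at any other floating end.
\item An arc of type (c) or (d) has length at least $L/4$ for each group that it touches.
\end{itemize}

\paragraph{The guide.}
The small cells are the anchored cells, and the wide cells are the groups. Join the central cells according to the links $g$, with widths $\langle\lambda(g)\rangle/8$. Join every other anchored cell $X$ to its central cell, with width $\langle\rho(X)\rangle/8$. Join each group to the central cell of one of its vertices, with width $L/8$.

By \eqref{eq:mu} and \eqref{eq:L}, the regions met by a group are connected by links of length at most $L/(\beta N)$. So $D$ varies by at most $L$ on their central cells. Hence $D'+\pi$ varies by at most $3L$ on the group together with its neighbor in $\mathcal T$. This gives (G3), and (G2) for the edges at groups. For the other edges, (G2) follows from \eqref{eq:center} and the bound $3B\lambda(g)$ for links.

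For (G1), consider an arc between different cells. Each edge on the corresponding path in $\mathcal T$ is of one of two kinds.
\begin{itemize}
\item It is the edge at a group containing an end of the arc, or a link connecting regions met by that group. Its width is at most $L/8$.
\item The arc comes from an original arc $\alpha$, and the edge is at a non-central anchored cell containing an end of $\alpha$, or is a link on the MST path of $\alpha$. Its width is at most $\lambda(\alpha)/8$.
\end{itemize}
In both cases the width is at most the new length of the arc. This proves Lemma~\ref{lem:realguide}.

\medskip
Together with Lemma~\ref{lem:guided}, it proves Theorem~\ref{thm:smooth} in the real model, and hence Theorem~\ref{thm:main}(2).

\end{document}
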